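\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The diameter of the flip graph beyond canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All known upper bounds on the flip distance between two combinatorial
triangulations on $n$ vertices are obtained by passing through a canonical
triangulation. We show that no canonical form, and no collection of $n^{o(1)}$
canonical forms, gives a bound below $4n-o(n)$, even for 4-connected
triangulations. We then break this barrier for Hamiltonian triangulations: for
large $n$, any two of them are at most $(4-10^{-6})n$ flips apart. For this
class, Wagner's canonical form is therefore asymptotically the best one, and it
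still does not give the true diameter. Finally, we construct two triangulations
that are at least $(7/3+1/500)n$ flips apart, so Frati's lower bound of
$7n/3-34$ is not asymptotically tight. Together, these results improve the
leading constants of both the upper and the lower bound on the diameter of the
flip graph.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{triangulation} is a simple maximal planar graph. Each edge $(a,b)$ lies
on two faces $(a,b,c)$ and $(a,b,d)$. To \emph{flip} it is to replace it by
$(c,d)$, which is permitted when $c$ and $d$ are not yet adjacent. We work in
the combinatorial setting: vertices have neither positions nor labels, and
triangulations that are isomorphic as graphs, including mirror images, are
identified. The \emph{flip graph} has the triangulations on $n$ vertices as its
nodes, and joins two of them when they are one flip apart. The central question
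about it is the value of its diameter. The surveys~\cite{bh,bv} describe the
history of this question and its geometric counterparts.

Wagner~\cite{wagner} proved that the flip graph is connected, by transforming
every triangulation into the \emph{canonical} one, in which two vertices are
adjacent to all others. Komuro~\cite{komuro} obtained a linear bound in the same
way. Mori, Nakamoto and Ota~\cite{mori} showed that a Hamiltonian triangulation
is at most $2n-10$ flips from the canonical one (the underlying decomposition
also appears in~\cite{stt92}). Any two Hamiltonian triangulations are thus at
most $4n-20$ flips apart, and they deduced a bound of $6n-30$ on the diameter.
Later work lowered the cost of reaching a Hamiltonian triangulation, but left
the term $4n$ in place. Bose, Jansens, van Renssen, Saumell and
Verdonschot~\cite{bose} reached $5.2n-33.6$ by way of 4-connected
triangulations, which are Hamiltonian~\cite{whitney}. Cardinal, Hoffmann,
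Kusters, T\'oth and Wettstein~\cite{cardinal} proved the best bound so far,
$5n-23$.

The known lower bounds also involve the canonical triangulation. Komuro derived
$2n-15$ from a comparison of degrees. Frati~\cite{frati} raised this to
$7n/3-34$, with a triangulation that has only $2n/3+O(1)$ edges in common with
the canonical one, however their vertices are matched. He also observed that no
triangulation has substantially fewer.

Bose et~al.~\cite{bose} asked whether a different canonical form, or a choice
among several, would lead to a better upper bound. We prove a limit on what any
such approach can achieve, and settle the question asymptotically for
Hamiltonian and for 4-connected triangulations.

In Section~\ref{sec:ub}, we show that any two large Hamiltonian triangulations
are at most $(4-10^{-6})n$ flips apart, along a route that depends on both of
them. The saving is very small, but Section~\ref{sec:lb} shows that canonical
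forms cannot achieve any linear saving. Given $n^{o(1)}$ arbitrary
triangulations, there is a 4-connected triangulation at distance at least
$2n-o(n)$ from all of them. In the same section we improve Frati's bound, by
showing that a certain pair of triangulations cannot both keep many common edges
and avoid wasting flips. For large $n$, the diameter of the flip graph therefore
lies between
\[
 \Bigl(\frac73+\frac1{500}\Bigr)n \qquad\text{and}\qquad (5-10^{-6})\,n .
\]
Four technical lemmas are deferred to Section~\ref{sec:lemmas}, and
Section~\ref{sec:conclusions} discusses what remains open.

\section{Upper bound}
\label{sec:ub}

A Hamiltonian cycle divides a triangulation into two triangulated polygons. Two
labelled triangulations of an $m$-gon can be $2m-10$ flips apart~\cite{stt88},
so treating the two sides as arbitrary labelled polygons costs about $4n$ flips.
We use two further freedoms: the choice of each Hamiltonian cycle, and the way
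in which the two cycles are matched.

We call the diagonals of a triangulated polygon its \emph{chords}. As
in~\cite{fhms}, a \emph{$j$-face} is a face with exactly $j$ edges on the
boundary. An \emph{ear} is a 2-face. A \emph{fan} consists of three 1-faces
$(w,v_0,v_1)$, $(w,v_1,v_2)$ and $(w,v_2,v_3)$, where $v_0,v_1,v_2,v_3$ are
consecutive on the boundary. Its \emph{apex} is $w$, and its \emph{middle edge}
is $(v_1,v_2)$. A triangulated $m$-gon is \emph{rich} if it has at least $m/500$
ears or at least $m/13$ fans. The \emph{cone} over a triangulated polygon is the
triangulation obtained by adding one vertex adjacent to all others.

\begin{lemma}
\label{lem:cone}
For large $n$, a Hamiltonian triangulation on $n$ vertices can be transformed
into the cone over a rich $(n-1)$-gon with fewer than $n$ flips.
\end{lemma}
\begin{proof}
Choose a Hamiltonian cycle that maximizes the total number $E$ of ears on its
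two sides, and let $D$ be the total number of fans. By Lemma~\ref{lem:count}, we
have $104E+9D\ge 2n$, so $E\ge n/208$ or $D\ge n/6$. Hence one side, say the
inside, has at least $n/416$ ears or at least $n/12$ fans.

Let $v$ be the vertex shared by the two boundary edges of an inside ear. As long
as some outside chord avoids $v$, there is an outside face $(v,x,y)$ in which
$(x,y)$ is a chord. Flipping $(x,y)$ gives a new outside chord at $v$, and this
is permitted because $v$ has no inside chords. After at most $n-3$ flips, we
have the cone over the inside polygon with $v$ deleted. Deleting $v$ removes one
face and changes the type of one other face, so it destroys only $O(1)$ ears and
fans. The remaining polygon is rich.
\end{proof}

We now compare two triangulations $X$ and $Y$ of a polygon with vertices
$0,1,\dots,m-1$. The usual route from $X$ to $Y$ moves every chord to vertex $0$
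and then to its final position. We reorder these flips into a sweep. For
$1\le s\le m-1$, let $Z_s$ consist of the chords of $Y$ with both ends in
$[1,s]$, the chords of $X$ with both ends in $[s,m-1]$, and all chords at $0$
that cross none of these. This is a triangulation of the polygon, with $Z_1=X$
and $Z_{m-1}=Y$.

For $s<t$, the \emph{standard sequence} from $Z_s$ to $Z_t$ has two phases.
First, we flip the chords of $X$ whose smaller end is in $[s,t)$, longest first.
When its turn comes, each of them bounds a face incident to $0$, so it becomes a
chord at $0$. Second, by the reverse process, we create the chords of $Y$ that
avoid $0$ and have their larger end in $(s,t]$, shortest first. Let $c(s,t)$ be
the number of flips used. Then
\[
 c(s,t)+c(t,u)=c(s,u) \qquad\text{and}\qquad c(1,m-1)\le 2m .
\]
We call $[s,t]$ a \emph{shortcut} if $Z_t$ can be reached from $Z_s$ with fewer
than $c(s,t)$ flips.

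The last case of the next lemma moves a fan directly from one apex to another.
Different moves of this kind can obstruct each other, a phenomenon related to
the conflicts in Dorfer's hardness proof for polygons~\cite{dorfer}. The
conditions on the apices ensure that they all fit into one sweep.

\begin{lemma}
\label{lem:shortcut}
An interval $[s,t]\subseteq[1,m-1]$ is a shortcut in each of the following
cases.
\begin{enumerate}
\item $t=s+2$, and $(s,s+1,s+2)$ is an ear of both $X$ and $Y$.
\item $t=s+2$, the triangle $(s,s+1,s+2)$ is an ear of $X$, and $Y$ has a fan on
$s,\dots,s+3$ with apex $w'$, where $1\le w'<s$.
\item $t=s+3$, and $X$ and $Y$ have fans on $s,\dots,s+3$ with apices $w$ and
$w'$, respectively, where $1\le w'<s$ and $s+3<w\le m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we replace the flips around the end of the first phase.

\smallskip
\textbf{Case 1.} The first phase ends by removing $(s,s+2)$, and the second
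begins by restoring it. We omit both flips.

\smallskip
\textbf{Case 2.} Three consecutive flips of the standard sequence remove
$(s,s+2)$ and create $(w',s+1)$ and $(w',s+2)$. Just before them, $(0,w',s)$ and
$(0,s,s+2)$ are faces. The two flips
\[
 (0,s)\to(w',s+2),\qquad (s,s+2)\to(w',s+1)
\]
have the same result.

\smallskip
\textbf{Case 3.} Six consecutive flips of the standard sequence remove the
chords from $w$ to $s$, $s+1$ and $s+2$, and create the chords from $w'$ to
$s+1$, $s+2$ and $s+3$. Just before them, $(0,w',s)$ and $(0,s,w)$ are faces.
The five flips
\[
 (0,s)\to(w',w),\qquad
 (s+i,w)\to(w',s+i+1)\ \text{ for } i=0,1,2,\qquad
 (w',w)\to(0,s+3)
\]
have the same result.
\end{proof}

\begin{lemma}
\label{lem:rich}
Any two rich triangulated $m$-gons can be rotated and reflected so that they are
at most $2m-m/750000+O(1)$ flips apart.
\end{lemma}
\begin{proof}
The boundary of the polygon consists of the middle edge of a fan and two
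\emph{arcs} that join this edge to the apex. Call the fan \emph{short} if one of
its arcs has at most $0.49m$ edges. It is \emph{forward} if such an arc leads
from the middle edge to the apex in the direction of increasing labels modulo
$m$, and \emph{backward} otherwise. By Lemma~\ref{lem:short}, a polygon with at
least $m/13$ fans has at least $m/13-m/50>m/18$ short ones. After a reflection
if necessary, at least $m/36$ of them point in whichever direction we choose.

Name and reflect the two triangulations so that one of the following holds.
\begin{enumerate}
\item Both $X$ and $Y$ have at least $m/500$ ears.
\item $X$ has at least $m/500$ ears, and $Y$ has at least $m/36$ backward fans.
\item $X$ has at least $m/36$ forward fans, and $Y$ has at least $m/36$ backward
fans.
\end{enumerate}
There are $m^2$ ways to rotate $X$ and $Y$ independently. Fix one of the listed
ears or fans in each, and count the rotations that place this pair as in the
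corresponding case of Lemma~\ref{lem:shortcut}. We must align the two objects
and keep vertex $0$ away from the part of the boundary that they span, including
their short arcs. In the three cases, this can be done in at least $m-O(1)$,
$0.51m-O(1)$ and $0.02m-O(1)$ ways. Up to an additive constant, the average
number of shortcuts obtained is therefore at least
\[
 \min\Bigl\{\frac{m}{500^2},\ \frac{0.51\,m}{500\cdot36},\
 \frac{0.02\,m}{36^2}\Bigr\}=\frac{m}{250000}.
\]
Take rotations that attain at least the average. The shortcuts have distinct
left ends and length at most 3, so at least a third of them have pairwise
disjoint interiors. We sweep from $Z_1$ to $Z_{m-1}$, using these shortcuts and
standard sequences in between. Each shortcut saves a flip.
\end{proof}

\begin{theorem}
\label{thm:hamiltonian}
For all sufficiently large $n$, any two Hamiltonian triangulations on $n$
vertices are at most $(4-10^{-6})n$ flips apart.
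\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cone}, fewer than $2n$ flips in total turn them into cones
over rich $(n-1)$-gons. Rotating or reflecting a polygon does not change its
cone up to isomorphism, and every flip of a chord is permitted in the cone. By
Lemma~\ref{lem:rich}, the distance is at most $4n-n/750000+O(1)$.
\end{proof}

Cardinal et~al.~\cite{cardinal} proved that every triangulation on $n\ge6$
vertices can be made Hamiltonian with at most $\lfloor(n-3)/2\rfloor$ flips.
This gives the following bound.

\begin{corollary}
For all sufficiently large $n$, the diameter of the flip graph is at most
$(5-10^{-6})n$.
\end{corollary}

\section{Lower bounds}
\label{sec:lb}

Both lower bounds use the same family of triangulations. Start with a cycle, the
\emph{rim}, and cut it into $h\ge4$ consecutive paths of lengths
$\ell_1,\dots,\ell_h\ge1$. We call these paths \emph{beads}, and their endpoints
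\emph{junctions}. Join all vertices of the $i$-th bead to a new vertex $a_i$
inside the rim and to a new vertex $b_i$ outside it. Add the cycles
$a_1,\dots,a_h$ and $b_1,\dots,b_h$, one vertex adjacent to every $a_i$, and one
vertex adjacent to every $b_i$. The result is a triangulation on
$2+\sum_i(\ell_i+2)$ vertices, which we call a \emph{necklace}. The $2h+2$
vertices off the rim are its \emph{hubs}, and $4h$ of its edges join two hubs.
Every triangle of a necklace is a face, so a necklace is 4-connected.

\subsection{Distance to a canonical form}

A flip replaces one edge. Hence, if two triangulations have at most $k$ common
edges under every bijection between their vertices, they are at least $3n-6-k$
flips apart~\cite{frati}. In a necklace with long beads, about $2n$ edges join a
hub to the rim. To keep many of them, the other triangulation needs many
vertices whose degrees are comparable to the bead lengths. No triangulation has
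such vertices for all lengths at once.

\begin{theorem}
\label{thm:canonical}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds
for all sufficiently large $n$. Given any set of at most $n^\delta$
triangulations on $n$ vertices, there is a 4-connected triangulation that is at
least $(2-\varepsilon)n$ flips away from each of them.
\end{theorem}
\begin{proof}
Fix an integer $\rho\ge\max\{33,13/\varepsilon\}$. Let
$J=\lfloor\frac14\log_\rho n\rfloor$ and $t=\lfloor J/\rho^3\rfloor$. For
$1\le j\le J$, put $d_j=\rho^{2j}$, so that $d_j\le\sqrt n$. We say that a vertex
has \emph{scale} $j$ if its degree lies in $[d_j/\rho,\rho d_j)$. These
intervals are disjoint.

Call $j$ \emph{heavy} for a triangulation $Z$ if the degrees of its vertices of
scale $j$ sum to more than $n/(\rho t)$. All degrees sum to less than $6n$, so
at most $6\rho t\le 6J/\rho^2$ scales are heavy. Choose $j_1,\dots,j_t$
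independently and uniformly from $\{1,\dots,J\}$. By the Chernoff bound, the
probability that at least $t/\rho$ of these choices are heavy for $Z$ is at most
$(6e/\rho)^{t/\rho}\le2^{-t/\rho}$. Since $t=\Theta(\log n)$, this is less than
$n^{-\delta}$ for a suitable $\delta>0$ that depends only on $\rho$. We can thus
fix $j_1,\dots,j_t$ so that, for each given triangulation, fewer than $t/\rho$
of them are heavy.

We build a necklace $U$ from $t$ groups of beads. For $j=j_i$, the $i$-th group
consists of $\lfloor (n-5)/(t(d_j+1))\rfloor$ beads of length $d_j-1$. Each hub
of such a bead has $d_j$ neighbours on the rim, so each group accounts for at
most $2n/t$ edges between hubs and the rim. One last bead, of length
$O(t\sqrt n)=o(n)$, brings the number of vertices to exactly $n$.

Identify the vertices of $U$ with those of a given triangulation $Z$ in any way,
and count the common edges. At most $n$ of them lie on the rim. At most
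$4h\le 4n/\rho^2+4\le n/\rho$ join two hubs, and $o(n)$ are incident to the hubs
of the last bead. Every other common edge joins the rim to a hub $v$ of some
group $i$. Write $j=j_i$. There are three possibilities for the degree of $v$ in
$Z$.
\begin{itemize}
\item If $\deg_Z(v)<d_j/\rho$, then at most a fraction $1/\rho$ of the edges of
$U$ from $v$ to the rim are common. Such hubs contribute at most $2n/\rho$ in
total.
\item If $\deg_Z(v)\ge\rho d_j$, then $v$ contributes at most
$d_j\le\deg_Z(v)/\rho$. Such hubs contribute at most $6n/\rho$ in total.
\item Otherwise $v$ has scale $j$ in $Z$. The hubs of this kind in group $i$
contribute at most $n/(\rho t)$ if $j$ is not heavy, and at most $2n/t$ if it
is. The sum over all groups is at most $3n/\rho$.
\end{itemize}
There are at most $n+12n/\rho+o(n)$ common edges. Hence the distance between $U$
and $Z$ is at least $(2-13/\rho)n\ge(2-\varepsilon)n$.
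\end{proof}

In particular, the radius of the flip graph is at least $2n-o(n)$. Any route
that takes each of two triangulations to one of $n^{o(1)}$ fixed forms has
length at least $4n-o(n)$ in the worst case, even if moving between the forms is
free. Combining this with the bound of $2n-10$ from~\cite{mori} and with
Theorem~\ref{thm:hamiltonian}, we obtain the following.

\begin{corollary}
Let $R(n)$ be the smallest radius of a ball in the flip graph that contains all
Hamiltonian triangulations on $n$ vertices. Then $R(n)=2n-o(n)$, and Wagner's
canonical triangulation is an asymptotically optimal centre. The largest
distance between two Hamiltonian triangulations is at most $2R(n)-\Omega(n)$.
The same statements hold for 4-connected triangulations.
\end{corollary}

\subsection{The diameter}

For the diameter, we pair a necklace with a triangulation of the kind used by
Frati~\cite{frati}, built on a two-dimensional grid. Let
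$q=\lfloor\sqrt{n/3}\rfloor$, and take a $q\times q$ rhombus of the triangular
lattice. We call its vertices \emph{blue} and its edges \emph{grid edges}. Place
a \emph{red} vertex in each of its $2(q-1)^2$ triangles, and join it to the
three corners by \emph{spokes}. The resulting \emph{patch} has $n-O(\sqrt n)$
vertices, $3n-O(\sqrt n)$ edges and maximum degree 12. Each of its edges has a
blue endpoint. By adding vertices and edges in its outer face, we complete the
patch to a triangulation $K$ on $n$ vertices. Only $O(\sqrt n)$ edges of $K$ lie
outside the patch, and none of them is incident to a red vertex.

The idea is as follows. Suppose that the beads have about $N$ vertices. Compared
with the canonical triangulation, each bead allows $O(1)$ additional common
edges, at its hubs. However, its vertices end up in a region of the patch with
perimeter $\Omega(\sqrt N)$, and the edges across this perimeter cannot be
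created efficiently. When $N$ is a large constant, the loss exceeds the gain.

\begin{theorem}
\label{thm:diameter}
For all sufficiently large $n$, the diameter of the flip graph is at least
$(7/3+1/500)n$.
\end{theorem}
\begin{proof}
Let $U$ be a necklace on $n$ vertices with $h=\lceil(n-2)/10^4\rceil$ beads,
whose lengths are as equal as possible. Each bead has fewer than $10^4$
vertices. Consider a sequence of $L$ flips, on a fixed vertex set, that
transforms $U$ into a copy of $K$. The terms hub, rim, bead and junction always
refer to $U$, and the colours always refer to $K$.

An edge of $U$ \emph{survives} if it is never flipped. A flip is \emph{wasted}
unless it removes an edge of $U$ for the first time. We consider three kinds of
loss:
\begin{itemize}
\item $t$, the number of wasted flips;
\item $y$, the number of patch edges that are incident to a hub and are not
in $U$;
\item $z$, the number of rim edges that have a blue endpoint and do not survive.
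\end{itemize}
Every surviving edge belongs to $K$. At most $12(2h+2)-y$ of them are patch
edges incident to a hub. Any other surviving patch edge is a rim edge with a
blue endpoint, and there are at most $2q^2-z\le 2n/3-z$ of those. Since $L$ is
the number of edges of $U$ that do not survive, plus $t$, we get
\begin{equation}
\label{eq:length}
 L\ \ge\ \frac{7n}{3}-24h+(t+y+z)-O(\sqrt n).
\end{equation}

It remains to bound $t+y+z$ from below. Call an edge \emph{temporary} if it is
present at some moment but belongs to neither $U$ nor $K$. There are at most $t$
temporary edges, since each is removed by a wasted flip. A vertex of the patch
is \emph{spoiled} if it is of one of the following types.

\smallskip
\textbf{Type 1.} A hub or a junction.

\smallskip
\textbf{Type 2.} A rim vertex that at some moment is adjacent to a hub to which
it is not adjacent in $U$.

\smallskip
\textbf{Type 3.} A red endpoint of a temporary edge between two rim vertices.

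\smallskip
\noindent
Each unspoiled vertex of the patch lies in exactly one bead. A spoke is
\emph{mixed} if its ends are unspoiled and lie in different beads. Let $s_b$ and
$s_r$ be the numbers of spoiled blue and red vertices, and let $x$ be the number
of mixed spokes.

Give weight $3$ to each spoiled blue vertex and weight $3/2$ to each spoiled red
one. There are at most $3h+2$ vertices of Type~1. A vertex of Type~2 is
witnessed by an edge to a hub that is not in $U$. This edge is temporary, or is
counted by $y$, or is one of the $O(\sqrt n)$ edges of $K$ outside the patch,
and it witnesses only one vertex. A temporary edge between two rim vertices
gives at most two vertices of Type~3, of total weight at most 3. Thus
\begin{equation}
\label{eq:spoiled}
 3s_b+\tfrac32 s_r\ \le\ 9h+3t+3y+O(\sqrt n).
\end{equation}

Now let $(r,b)$ be a mixed spoke, with $r$ red. It is not an edge of $U$, so it
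is created by flipping some edge $(u,v)$. At that moment, both $u$ and $v$ are
adjacent to both $r$ and $b$. The vertices $r$ and $b$ have no common hub
neighbour in $U$, and neither is of Type~2. Hence $u$ and $v$ lie on the rim.

Suppose that this flip is not wasted, so that $(u,v)$ is a rim edge. We claim
that $u$ or $v$ is blue. Otherwise, $(r,u)$ and $(r,v)$ are not edges of $K$.
They are not temporary either, as $r$ is not of Type~3. So they belong to $U$,
and $r$, $u$ and $v$ form a triangle of rim edges, which is impossible.
Therefore the flip is either wasted or the first removal of an edge counted by
$z$. Different spokes are created by different flips, so
\begin{equation}
\label{eq:mixed}
 x\ \le\ t+z .
\end{equation}

The beads divide the unspoiled vertices of the patch into classes of size at
most $10^4$. By Lemma~\ref{lem:perimeter}, this forces
$3s_b+\frac32s_r+x\ge n/53$. With \eqref{eq:spoiled} and \eqref{eq:mixed}, we
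obtain
\[
 4(t+y+z)\ \ge\ \frac{n}{53}-9h-O(\sqrt n).
\]
Substituting this into \eqref{eq:length} gives
\[
 L\ \ge\ \frac{7n}{3}+\Bigl(\frac1{212}-\frac{26.25}{10^4}\Bigr)n-O(\sqrt n).
\]
The expression in parentheses exceeds $0.00209$, which proves the theorem.
\end{proof}

\section{Lemmas and proofs}
\label{sec:lemmas}

The first three lemmas of this section complete the proof of
Theorem~\ref{thm:hamiltonian}, and the last one completes the proof of
Theorem~\ref{thm:diameter}.

Let $C$ be a Hamiltonian cycle in a triangulation on $n\ge5$ vertices. Two
1-faces that share a chord form a \emph{turn} if their edges on $C$ have no
common endpoint. A turn is a quadrilateral in which two opposite sides $e$ and
$f$ lie on $C$. Its other two sides are chords, each joining the ends of one of
the two paths of $C-e-f$. A turn on the other side of $C$ \emph{crosses} it if
it has one edge on each of these paths. A turn is \emph{clean} if the faces
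across its four sides are all 1-faces. Two crossing turns allow an exchange of
four edges, known as a double bridge in local search for the travelling salesman
problem.

\begin{lemma}
\label{lem:cross}
If $C$ has the largest total number of ears among all Hamiltonian cycles of the
triangulation, then no two clean turns cross.
\end{lemma}
\begin{proof}
Suppose that two do. Let the inside turn have the edges $e=(p,q)$ and
$f=(p',q')$ on $C$, where $C-e-f$ consists of a path $P$ from $p$ to $p'$ and a
path $Q$ from $q$ to $q'$. Let the outside turn have the edges $e'\in P$ and
$f'\in Q$. Replacing $e$ and $f$ by $(p,p')$ and $(q,q')$ splits $C$ into two
cycles. Replacing $e'$ and $f'$ by the other two sides of the outside turn
merges these into a Hamiltonian cycle $C'$. All faces incident to the four
removed edges are 1-faces of $C$, so every ear of $C$ is an ear of $C'$. We
obtain a contradiction by finding one more ear.

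The 1-face across $(p,p')$ has its cycle edge on $P$, and it becomes an ear
unless this edge is $e'$. By symmetry, we may therefore assume that this face is
$(p,p',s)$ and that $e'=(p,s)$. Then $(s,p')$ is an inside chord.

Now consider the side of the outside turn that is a chord incident to $s$. It
cuts off the path of $C-e'-f'$ that contains $f$. The 1-face across it becomes
an ear unless its cycle edge is $f$. In that case this outside face would
contain both $s$ and $p'$. This is impossible, because the only edge between $s$
and $p'$ is an inside chord.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $C$ be as in Lemma~\ref{lem:cross}, with $E$ ears and $D$ fans on its two
sides together. Then $104E+9D\ge2n$.
\end{lemma}
\begin{proof}
The dual graph of each side is a tree of maximum degree at most 3. Hence there
are $E-4$ faces with no edge on $C$, and $2n-2E$ faces with one. At most $4E$ of
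the 1-faces share a chord with an ear or a 0-face. Each of the others belongs to
a turn or is the middle face of a fan. If $M$ is the number of turns, then
\begin{equation}
\label{eq:turns}
 2n-6E\ \le\ 2M+D .
\end{equation}

Given a face, at most one turn lies across each of its chords, and at most two
lie across each of its edges on $C$. So an ear borders at most five turns and a
0-face at most three. It follows that at most $8E$ turns are not clean.

Now take a clean turn, say on the inside, and one of its two edges $e$ on $C$.
Define $f$, $P$, $Q$ and their endpoints as in the previous proof. Let
$F_1,\dots,F_k$ be the path in the dual tree of the outside that leads from the
face on $e$ to the face on $f$. Each $F_i$ has two edges between $P$ and $Q$.
Its third edge, its \emph{base}, has both ends in $P$ or both ends in $Q$. The
bases with ends in $P$ form a path from $p$ to $p'$. Since $(p,p')$ is an inside
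chord, there are at least two of them. The same holds for $Q$, so $k\ge4$.

The face $F_1$ is a 1-face, because the turn is clean. For $1<i<k$, the face
$F_i$ is either a 0-face or a 1-face whose base lies on $C$. We examine the
faces $F_2,\dots,F_{\min\{4,k-1\}}$, and in each of three cases we count the
faces of the triangulation that can play the role of $F_1$. Note that a path in
a dual tree can continue through a 1-face in only one way.

\smallskip
\textbf{Case 1.} One of the examined faces is a 0-face. Then $F_1$ is reached
from a 0-face in at most three steps through 1-faces. There are at most $9E$
possibilities for $F_1$.

\smallskip
\textbf{Case 2.} They are all 1-faces, and two consecutive ones have their bases
on different paths. These two form a turn that crosses the given one, so by
Lemma~\ref{lem:cross} it is not clean. The face $F_1$ is reached from it in at
most two steps through 1-faces, in one of two directions. There are at most
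$4\cdot8E$ possibilities for $F_1$.

\smallskip
\textbf{Case 3.} They are all 1-faces with their bases on the same path, say
$Q$. Then they share a vertex $w$ of $P$. If $k\ge5$, the faces $F_2,F_3,F_4$
form a fan. If $k=4$, the bases of $F_1$ and $F_4$ must have their ends in $P$.
Then $F_1=(w,p,q)$, and $F_1,F_2,F_3$ form a fan. Thus $F_1$ is an end face of a
fan or the next face beyond it. There are at most $4D$ possibilities for $F_1$.

\smallskip
The face $F_1$ determines $e$, and at most two turns lie across $e$ from $F_1$.
Each clean turn was considered twice, once for each choice of $e$. So there are
at most $41E+4D$ clean turns, and $M\le49E+4D$. The lemma now follows from
\eqref{eq:turns}.
\end{proof}

\begin{lemma}
\label{lem:short}
In a triangulated $m$-gon, at most $m/50$ fans have more than $0.49m$ edges in
both of their arcs.
\end{lemma}
\begin{proof}
Fix one such fan, with arcs $A_1$ and $A_2$. They have $m-1$ edges together, so
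each has fewer than $0.51m$. Every other such fan has its middle edge on some
$A_i$, and then one of its own arcs is contained in $A_i$. The arcs obtained in
this way within $A_i$ are cut off by non-crossing chords and are too long to be
edge-disjoint, so they are nested. The corresponding middle edges are distinct
and lie outside the innermost arc. Hence there are at most $|A_i|-0.49m$ of
them. The total number of fans is at most $1+(m-1)-0.98m=m/50$.
\end{proof}

For the last lemma we use a theorem of Harborth~\cite{harborth}: any $j\ge1$
vertices of the triangular lattice span at most $3j-\sqrt{12j-3}$ edges.

\begin{lemma}
\label{lem:perimeter}
Suppose that $s_b$ blue and $s_r$ red vertices of the patch are declared
spoiled, and that its other vertices are divided into classes of size at most
$10^4$. Let $x$ be the number of mixed spokes, that is, spokes that join two
different classes. For large $n$, we have $3s_b+\frac32s_r+x\ge n/53$.
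\end{lemma}
\begin{proof}
Write $W=3s_b+\frac32s_r+x$. Suppose that class $i$ has $j_i$ blue vertices, and
that they span $e_i$ grid edges. Let $n_i$ count these blue vertices together
with the red vertices of the class whose three neighbours are also in the class.
A vertex of the patch that is counted by no $n_i$ is spoiled, or is a red
neighbour of a spoiled blue vertex, or is the red end of a mixed spoke. Hence
\begin{equation}
\label{eq:area}
 \sum_i n_i\ \ge\ n-(7s_b+s_r+x)-O(\sqrt n)\ \ge\ n-\tfrac73W-O(\sqrt n).
\end{equation}
If $j_i\ge1$, the blue vertices of the class span fewer than $2j_i$ lattice
triangles, so $n_i\le3j_i-1$. Harborth's theorem and the bound $n_i\le10^4$ give
\begin{equation}
\label{eq:iso}
 3j_i-e_i\ \ge\ \sqrt{12j_i-3}\ \ge\ 2\sqrt{n_i}\ \ge\ \frac{n_i}{50}.
\end{equation}
The resulting inequality $3j_i-e_i\ge n_i/50$ also holds when $j_i=0$.

In the infinite lattice, exactly $6j_i-2e_i$ edges leave the blue vertices of
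class $i$. Over all classes, $O(\sqrt n)$ of these edges leave the patch or lie
on its boundary, and at most $6s_b$ end at a spoiled vertex. The others are
interior grid edges between different classes, and each is counted twice. Let
$g$ be their number. Each of the two red vertices beside such an edge is
spoiled, or has a mixed spoke to one of its ends. A red vertex lies beside three
grid edges, and each of its spokes meets two of them. So $2g\le3s_r+2x$, and
\[
 \sum_i(6j_i-2e_i)\ \le\ 6s_b+2g+O(\sqrt n)\ \le\ 2W+O(\sqrt n).
\]
Together with \eqref{eq:area} and \eqref{eq:iso}, this yields
$(50+\frac73)W\ge n-O(\sqrt n)$.
\end{proof}

\section{Conclusions and future work}
\label{sec:conclusions}

We proved that $n^{o(1)}$ canonical forms cannot give an upper bound below
$4n-o(n)$, and that Hamiltonian triangulations are nevertheless closer to each
other than this by a linear number of flips. We also proved that the diameter of
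the flip graph exceeds $7n/3$ by a linear term. These results do not determine
the diameter. The constants $10^{-6}$ and $1/500$ have not been optimized, and
we do not expect that optimizing them would close much of the remaining gap.

The most natural next step is to extend Theorem~\ref{thm:hamiltonian} to all
triangulations. Is the diameter of the whole flip graph at most
$(4-\varepsilon)n$ for some $\varepsilon>0$? By Theorem~\ref{thm:canonical}, a
proof cannot rely on a few fixed intermediate triangulations. One possibility is
to show that triangulations far from being Hamiltonian provide enough shortcuts
to pay for the flips that make them Hamiltonian.

The radius of the whole flip graph is also open. It is at least $2n-o(n)$ by
Theorem~\ref{thm:canonical}, and at most $5n/2$ by~\cite{cardinal,mori}. If the
lower bound is tight, then Frati's example shows that Wagner's triangulation is
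not a centre. Finally, we do not know whether the diameter divided by $n$
converges.

\end{document}
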